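\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title{Convergence and non-convergence of discrete geodesic distances between manifold-valued curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well Le Brigant's discrete square root velocity model approximates the elastic metric on curves in a Riemannian manifold. In constant curvature, the energy of a fixed smooth path was known to be approximated to order $1/n$, where $n$ is the size of the discretization. We find the exact leading error in an arbitrary manifold, and then treat distances and minimizing geodesics. In every complete manifold, the discrete distances between two absolutely continuous curves have a limit. Under an explicit closeness condition this limit is the elastic distance. For $C^2$ immersions the discrete geodesics then subconverge to continuous ones, and the error has an explicit leading term of the optimal order $1/n$. Without a closeness condition convergence fails: in hyperbolic space, the elastic distance between two smooth immersions can be exponentially larger than the limit of the discrete distances. Two simple modifications of the model restore convergence, with rate $n^{-1/4}$, for all pairs of $C^2$ immersions in all complete manifolds.
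\end{abstract}

\section{Introduction}

\subsection{Context}

Trajectories on the Earth and time-dependent covariance matrices are examples of data given by an open curve in a Riemannian manifold $M$. Two such curves can be compared by finding a shortest path between them for a Riemannian metric $G$ on the space of curves. In a computation, each curve is replaced by $n+1$ points, $G$ by a finite-dimensional metric $G^n$, and the geodesic distance $d$ by the distance $d_n$ of $G^n$. To justify the computation, one needs to know whether $d_n$ tends to $d$, at what rate, and whether the discrete shortest paths approach continuous ones. This paper addresses these questions for the elastic metric of the square root velocity (SRV) framework.

\subsection{Previous work}

The SRV framework for Euclidean curves is due to Srivastava, Klassen, Joshi and Jermyn \cite{skjj}. It was extended to absolutely continuous curves in \cite{lrk,bruveris}, and in that flat setting the distance is an explicit $L^2$-distance. The metric $G$ on manifold-valued curves is that of Le Brigant \cite{lb17}, who introduced $G^n$ in \cite{lb}. The main theorem of \cite{lb} states that if $M$ has constant curvature $-1$, $0$ or $1$, and $c$ is a $C^1$-path of $C^2$ immersions, then the discrete energy of the discretization of $c$ differs from the energy of $c$ by $O(1/n)$. This concerns a path chosen in advance. It gives no lower bound on $d_n$, because the discrete minimizers change with $n$. The completeness of the discrete model in the curved case is also left open in \cite{lb}.

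For Sobolev metrics on Euclidean curves, the consistency of polygonal discretizations is proved in \cite{chkb,rhmc}. Variational convergence results are given in \cite{bbhm} for splines, and in \cite{rw,bhrw} for discretizations of the path parameter. For curves, these variational results concern metrics of order at least two, whose compactness properties are not available for $G$. We know of no earlier result on the convergence of $d_n$ in a curved manifold.

Several of our tools come from elsewhere. The description of broken geodesics by Cartan's development, and the distinction between a Riemann-sum metric and the induced metric on them, appear in the work of Andersson and Driver \cite{ad} and of Lim \cite{lim} on path integrals. We also use Maurey's empirical method \cite{pisier}, and the classical relation between Chebyshev nets and the sine-Gordon equation.

\subsection{Contributions of this paper}

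We pass from the convergence of the energy of one path to the convergence of distances and geodesics, and we remove the assumption of constant curvature. More precisely,
\begin{itemize}
\item[$\bullet$] we compute the $1/n$ term of the energy error, with an $O(n^{-2})$ remainder, under the regularity assumed in \cite{lb}. It vanishes for all paths exactly when $M$ is flat (Theorem \ref{thm:energy}).
\item[$\bullet$] We show that $d_n$ always has a limit $d_\infty\le d$. If $G^n$ is replaced by the restriction of $G$ to polygons, or if the edges are required to be short, the discrete distances converge to $d$, with a rate, however far apart the curves are (Theorem \ref{thm:global}).
\item[$\bullet$] We prove that $d_\infty=d$ under an explicit bound on curvature, length and distance. In that range we obtain the convergence of minimizing geodesics and the leading term of $d_n^2-d^2$ (Theorem \ref{thm:local}).
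\item[$\bullet$] We disprove the unconditional statement $d_n\to d$ in every hyperbolic space (Theorem \ref{thm:gap}).
\end{itemize}
All results concern parameterized curves. We do not decide whether $d_\infty=d$ for distant curves on the sphere, and we do not claim that the exponent $1/4$ in Theorem \ref{thm:global} is optimal.

\subsection{Outline}

Section \ref{sec:cont} sets up the continuous model. Section \ref{sec:disc} presents the discrete model and states the four theorems. The counterexample is built in Section \ref{sec:gap}, and the other theorems are proved in Section \ref{sec:proofs}. The appendices contain the proofs of the lemmas and of the discrete geodesic equations.

\section{The continuous model}\label{sec:cont}

\subsection{Notations}

Throughout, $M$ is a complete connected smooth Riemannian manifold of dimension $m\ge2$. Its curvature tensor $\cR$ is signed so that Jacobi fields satisfy $\nabla_t^2J+\cR(J,\gamma')\gamma'=0$. We write $|\cR|\le\kappa$ when $|\cR(X,Y)Z|\le\kappa|X||Y||Z|$. The parameter of a curve is $t$, that of a path of curves is $s$, and a dot denotes $\partial_s$. The norm of $L^2=L^2([0,1],\R^m)$ is $\|\cdot\|$. Constants $C$ may change from line to line and never depend on $n$.

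We set $\phi(q)=|q|q$. Its differential $D\phi(q)h=|q|(h+h^T)$, where $h^T$ is the component of $h$ along $q$, is symmetric, and
\begin{equation}\label{phi}
|D\phi(q)|\le2|q|,\qquad |D\phi(q)-D\phi(\tilde q)|\le2|q-\tilde q|,\qquad |q-\tilde q|^2\le2|\phi(q)-\phi(\tilde q)|.
\end{equation}
For the second inequality, note that $D^2\phi$ is the third derivative of $|q|^3/3$. This symmetric form takes the value $3\cos\theta-\cos^3\theta$ on a unit vector at angle $\theta$ from $q$, and its norm is attained on the diagonal. The third inequality follows from $\langle\phi(q)-\phi(\tilde q),q-\tilde q\rangle\ge\frac12(|q|+|\tilde q|)|q-\tilde q|^2$.

\subsection{The space of parameterized curves}

Let $\cM$ be the set of absolutely continuous curves $c:[0,1]\to M$. Choose an orthonormal frame $u$ at $c(0)$, and let $U(t):\R^m\to T_{c(t)}M$ be its parallel transport along $c$. The \emph{developed SRV function} of $c$ is the element $q=q(c)$ of $L^2$ defined by
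\[
c_t=U\phi(q).
\]
Since $M$ is complete, every pair $(u,q)$ determines a curve. Its length is $\|q\|^2$. The pairs $(u,q)$ and $(ug,g^{-1}q)$, $g\in O(m)$, give the same curve.

A \emph{path} in $\cM$ is a pair $(u(s),q(s))$, where $u$ is a parallel frame along an $H^1$ path of origins $x(s)$, and $q\in H^1([0,1],L^2)$. Its velocity is described by $w=u^{-1}\dot x$ and $\dot q$. Put
\[
W=U^{-1}c_s,\qquad \Omega=U^{-1}\nabla_sU\in\mathfrak{so}(m),\qquad Q=\dot q+\Omega q,
\]
so that $UQ$ is the covariant $s$-derivative of $c_t/\sqrt{|c_t|}$. Commuting the derivatives in $s$ and $t$ gives
\begin{equation}\label{system}
\partial_tW=D\phi(q)\dot q+\Omega\phi(q)=D\phi(q)Q,\qquad \partial_t\Omega=\cR_U(\phi(q),W),\qquad (W,\Omega)|_{t=0}=(w,0),
\end{equation}
where $\cR_U$ is the curvature read in the frame $U$. This linear system has integrable coefficients, so it determines $W$ and $\Omega$ for nonsmooth paths as well. The metric of \cite{lb17} and the energy of a path are
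\[
G=|w|^2+\|Q\|^2,\qquad E(c)=\int_0^1G\dd s.
\]
They are invariant under reparameterization in $t$. The distance $d(c_0,c_1)$ is the infimum of the lengths of the paths from $c_0$ to $c_1$, or equivalently of $\sqrt E$. A path that achieves the infimum of $E$ is a \emph{minimizing geodesic}.

\begin{remark}
If $m\ge3$, a path between smooth immersions can be smoothed and put in general position so that $q$ avoids $0$. Hence $d$ is the distance obtained from paths of immersions. If $m=2$, the latter can be larger, already in the plane \cite[Section 2]{bruveris}, where the discrete distances tend to $d$. In every dimension it is at least $d$, so the counterexample of Theorem \ref{thm:gap} applies to both distances.
\end{remark}

\section{The discrete model}\label{sec:disc}

\subsection{The Riemannian structure}

Call $I_k=[\frac kn,\frac{k+1}n)$, $0\le k<n$, the \emph{cells}, and let $\Pi_n$ be the operator of averaging over the cells. A \emph{polygon} is a curve for which $q$ takes a constant value $q_k$ on each cell. It is a broken geodesic with vertices $x_k=c(\frac kn)$. With $p_k=U(\frac kn)q_k/\sqrt n$, we have $x_{k+1}=\exp_{x_k}\phi(p_k)$, and the $k$-th edge has length $\ell_k=|p_k|^2$. Polygons form a manifold $\cM_n$ of dimension $m(n+1)$, on which the metric of \cite{lb} is
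\begin{equation}\label{Gn}
G^n=|\dot x_0|^2+\sum_{k=0}^{n-1}|\nabla_sp_k|^2=|w|^2+\|Q^n\|^2,\qquad Q^n=\dot q+\Omega(\tfrac kn)q\quad\text{on }I_k.
\end{equation}
Thus $G^n$ is obtained from $G$ by freezing $\Omega$ at the left end of each edge. We write $E^n$ for its energy, with the same normalization as $E$. We consider three distances on polygons:
\begin{itemize}
\item[$\bullet$] the geodesic distance $d_n$ of $G^n$;
\item[$\bullet$] the geodesic distance $\hat d_n$ of the restriction of $G$ to $\cM_n$;
\item[$\bullet$] the distance $d_n^\circ$ of $G^n$ among polygons whose edges all have length at most $n^{-1/4}$.
\end{itemize}

\begin{remark}
In \cite{lb}, polygons are identified with their vertices, and consecutive vertices are distinct. Excluding the sets $\{p_k=0\}$, which have codimension $m\ge2$, does not change distances. In hyperbolic space $\cM_n=M^{n+1}$, so $d_n$ is exactly the distance of \cite{lb}. On the sphere, $\cM_n$ also contains polygons with non-minimizing edges. This has no effect on Theorem \ref{thm:local}, where the discrete geodesics are shown to have short edges.
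\end{remark}

\begin{remark}
In constant curvature the restriction of $G$ is as explicit as $G^n$. Consider an edge of length $\ell$, and let $X,Y$ be the velocities of its ends, transported to a common point. Integrating along the Jacobi field shows that the edge contributes
\[
\frac{|Y^T-X^T|^2}{4\ell}+\frac{(\ell+ab)(|X^N|^2+|Y^N|^2)-2(\ell a+b)\langle X^N,Y^N\rangle}{2b^2}.
\]
Here $T$ and $N$ denote tangential and normal parts, and $(a,b)$ is $(\cosh\ell,\sinh\ell)$, $(1,\ell)$ or $(\cos\ell,\sin\ell)$ in curvature $-1$, $0$ or $1$.
\end{remark}

\begin{definition}
For $c\in\cM$ and $n$ large, the \emph{discretization} $S_nc$ is the polygon that joins the points $c(\frac kn)$ by minimizing geodesics. A family of curves is \emph{bounded} if their origins lie in a bounded set and their lengths are bounded.
\end{definition}

We need four lemmas, which are proved in Appendix A.

\begin{lemma}[Comparison of norms]\label{lem:norms}
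Paths of bounded length, for $G$ or $G^n$, that start in a bounded family stay in a bounded family. On a bounded family, the norms $\sqrt G$, $|w|+\|\dot q\|$ and, for polygons, $\sqrt{G^n}$ are equivalent and dominate $\sup_t(|W|+|\Omega|)$, with constants independent of $n$. Moreover
\begin{equation}\label{compare}
\big|\sqrt G-\sqrt{G^n}\big|\le C\Big(\sum_k\ell_k^3\Big)^{1/2}\sqrt{G^n}\le C\max_k\ell_k\,\sqrt{G^n}.
\end{equation}
\end{lemma}

In particular, two curves $(u,q)$ and $(u,\tilde q)$ of a bounded family are joined by a segment of length at most $C\|q-\tilde q\|$, for either metric.

\begin{lemma}[Stability]\label{lem:stab}
Consider tangent vectors $(w,\dot q)$ and $(w^*,\dot q^*)$ at curves $(u,q)$ and $(u^*,q^*)$ of a bounded family, the first vector being bounded. Embed the frame bundle in a Euclidean space. Put $X=(U,W,\Omega)$ and $\xi=(\phi(q),D\phi(q)\dot q)$, and define $X^*,\xi^*$ likewise. Then
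\[
\sup_t|X^*-X|\le C\Big(|X^*(0)-X(0)|+\sup_t|\Delta|\Big),\qquad \Delta(t)=\int_0^t(\xi^*-\xi).
\]
In particular, the quadratic form $G$ depends continuously on $(u,q)$ in operator norm.
\end{lemma}

\begin{lemma}[Discretization of a curve]\label{lem:sample}
Develop $c$ and $S_nc$ from the same initial frame. Then $q(S_nc)\to q(c)$ in $L^2$. If $c$ is a $C^2$ immersion, then $q(S_nc)=\Pi_nq(c)+O(n^{-2})$ uniformly. In that case the $k$-th edge has initial velocity $U(\frac kn)\Pi_n\phi(q)+O(n^{-2})$, and the parallel transports along this edge and along $c|_{I_k}$ differ by $O(n^{-3})$.
\end{lemma}

\begin{lemma}[Approximation of a path]\label{lem:approx}
For any path $c$ from $c_0$ to $c_1$, there are paths of polygons $\alpha^n$ from $S_nc_0$ to $S_nc_1$, with the same origins as $c$, such that $E(\alpha^n)\to E(c)$ and $E^n(\alpha^n)\to E(c)$.
\end{lemma}

The first two lemmas settle the completeness question of \cite{lb} on $\cM_n$.

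\begin{proposition}[Existence of discrete geodesics]\label{prop:exist}
The space $(\cM_n,d_n)$ is complete. Any two polygons are joined by a minimizing geodesic, which has constant speed.
\end{proposition}

\begin{proof}
The metric $G^n$ is continuous and positive definite, and its closed balls are compact by Lemma \ref{lem:norms}. A minimizing sequence for $E^n$ is bounded in $H^1$, and $E^n$ is weakly lower semicontinuous. A minimizer has constant speed, since otherwise a change of the parameter $s$ would lower its energy.
\end{proof}

\subsection{Convergence to the continuous model}

The first-order error is described by the functional
\[
\cK(c)=\int_0^1\!\!\int_0^1\langle\cR_U(W,\phi(q))q,Q\rangle\dd t\dd s .
\]
For a path of immersions, the integrand equals $\langle\cR(c_s,c_t)c_t,\nabla_tc_s\rangle/|c_t|$.

\begin{theorem}[Expansion of the energy]\label{thm:energy}
Let $c$ be a $C^1$-path of $C^2$ immersions, and let $\alpha(s)=S_nc(s)$. Then
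\[
E^n(\alpha)=E(c)+\frac{\cK(c)}n+O(n^{-2}),\qquad E(\alpha)=E(c)+O(n^{-2}).
\]
The coefficient $\cK(c)$ vanishes for all such paths if and only if $M$ is flat.
\end{theorem}

When two curves $c_0,c_1$ are given, we abbreviate $d=d(c_0,c_1)$ and $d_n=d_n(S_nc_0,S_nc_1)$, and likewise for $\hat d_n$ and $d_n^\circ$.

\begin{theorem}[Distances between arbitrary curves]\label{thm:global}
Let $c_0,c_1\in\cM$.
\begin{itemize}
\item[(i)] We have $\hat d_n\to d$.
\item[(ii)] The limit $d_\infty=\lim d_n$ exists. It defines a distance on $\cM$, and $d_\infty\le d$.
\item[(iii)] If $c_0,c_1$ are $C^2$ immersions, then $|\hat d_n-d|+|d_n^\circ-d|\le Cn^{-1/4}$ for $n$ large.
\end{itemize}
\end{theorem}

\begin{theorem}[Distances and geodesics between nearby curves]\label{thm:local}
Let $c_0,c_1\in\cM$ have length at most $L$, and put $B=d+2\sqrt L$. Suppose that $|\cR|\le\kappa$ on the ball of radius $1+d+B^2/4$ around $c_0(0)$, and that
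\begin{equation}\label{close}
\kappa\,d^2\,(1+B^2)\le4 .
\end{equation}
Then $d_n\to d$. If moreover $c_0,c_1$ are $C^2$ immersions, the following statements hold.
\begin{itemize}
\item[(i)] Let $\alpha^n$ be minimizing geodesics for $G^n$ from $S_nc_0$ to $S_nc_1$. Every subsequence has a further subsequence that converges uniformly, together with its $s$-derivative, to a minimizing geodesic $c$ from $c_0$ to $c_1$.
\item[(ii)] For every such limit $c$,
\[
d_n^2=d^2+\frac{\cK(c)}n+o\Big(\frac1n\Big).
\]
\end{itemize}
In every non-flat $M$ there are smooth immersions satisfying \eqref{close} with $\cK(c)\ne0$, so the order $1/n$ is optimal.
\end{theorem}

The last theorem shows that \eqref{close} cannot simply be removed.

\begin{theorem}[Failure of convergence]\label{thm:gap}
Let $M=\mathbb H^m$, $m\ge2$. There is $\lambda>0$ such that, for every large $\rho$, some pair of smooth immersions $c_0,c_1$ with the same origin satisfies
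\[
\lim_{n\to\infty}d_n\le4\sqrt\rho\qquad\text{and}\qquad d\ge\lambda e^{\rho/2}.
\]
\end{theorem}

\subsection{Geodesic equations}

The proof of Theorem \ref{thm:local} uses the geodesic equations of \cite{lb}, which we extend to variable curvature and to vanishing edges. Let $J$ be a Jacobi field along $t\mapsto\exp_{x_k}(t\phi(p_k))$. Define linear maps $F_k,H_k:T_{x_k}M\to T_{x_{k+1}}M$ by $J(1)=F_kJ(0)+H_k\nabla_tJ(0)$. Along any path of polygons,
\begin{equation}\label{rec}
\dot x_{k+1}=F_k\dot x_k+H_kD\phi(p_k)\nabla_sp_k .
\end{equation}
If $|\cR|\le\kappa$ along the edge, then $|\nabla_t^2J|\le\kappa\ell_k^2|J|$. Comparison with the scalar equation gives
\begin{equation}\label{FH}
|F_k|,\ |H_k|\le\cosh(\sqrt\kappa\,\ell_k)\le e^{\kappa\ell_k^2/2}.
\end{equation}

\begin{proposition}[Discrete geodesic equations]\label{prop:geod}
Along a minimizing geodesic of $G^n$, put $R_k=\cR(p_k,\nabla_sp_k)\dot x_k$, $r_n=0$ and $r_k=R_k+F_k^*r_{k+1}$. Then
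\begin{equation}\label{geod}
\nabla_s\dot x_0+r_0=0,\qquad \nabla_s^2p_k+D\phi(p_k)H_k^*r_{k+1}=0\quad(0\le k<n).
\end{equation}
\end{proposition}

\begin{proof}
See Appendix B.
\end{proof}

\section{A counterexample in hyperbolic space}\label{sec:gap}

Rotating a geodesic of length $\rho$ by a unit angle about its origin costs $\sqrt\rho$ if the geodesic is a single edge, although its end travels a distance $\sinh\rho$. A discrete path can grow such an edge at any resolution, rotate it, and shrink it again. We attach to the moving end a curve that follows it at no cost and whose final shape records the motion.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
The construction takes place in a totally geodesic plane $\mathbb H^2$. Using oriented frames, we identify its tangent planes with $\mathbb C$. Then $\cR_U(X,Y)$ is multiplication by $i\operatorname{Im}(\bar XY)$.

\medskip\noindent\textbf{Step 1.} \emph{A cheap loop with a long development.} Consider polygons with two edges and a fixed origin $o$. Call $y$ and $z$ the ends of the first and second edges. Starting from the constant polygon, we perform five moves:
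\begin{enumerate}
\item grow the first edge to length $\rho$;
\item grow the second edge to length $1$, tangentially to the circle of center $o$ through $y$;
\item rotate the first edge by a unit angle, keeping $p_1$ parallel along $y$;
\item shrink the second edge to zero;
\item shrink the first edge to zero.
\end{enumerate}
By \eqref{Gn}, this loop has length $3\sqrt\rho+2$. We parameterize it by $s\in[0,1]$ at constant speed. The point $z(s)$ describes a loop based at $o$. Let $v(s)\in\mathbb C$ be its velocity in a parallel frame along $z$, and put
\[
V=\int_0^1|v|\dd s,\qquad A=\Big|\int_0^1v\dd s\Big|.
\]
We claim that for $\rho$ large,
\begin{equation}\label{AV}
V\ge\sinh\rho,\qquad A\ge V/6 .
\end{equation}

Moves 1, 2, 4 and 5 contribute $2\rho+2$ to $V$. During move 3, $y$ describes an arc of length $\sinh\rho$ and of geodesic curvature $k=\coth\rho$. Parameterize this arc by arc length $\sigma$. In the parallel frame along $y$ in which $p_1=1$, its velocity is $e^{ik\sigma}$, for a suitable orientation. Along the second edge $Q=0$ at the left end, and \eqref{system} gives, at distance $t$ from $y$,
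\[
W=\cos k\sigma+i\cosh t\,\sin k\sigma,\qquad \Omega=i\sinh t\,\sin k\sigma .
\]
The frame $U$ at $z$ therefore turns by the angle $\beta(1-\cos k\sigma)$ with respect to a parallel frame, where $\beta=\sinh1/k\in[1,\pi/2]$. Up to a constant factor of modulus one, the velocity of $z$ in a parallel frame is
\[
e^{-i\beta\cos k\sigma}\,(\cos k\sigma+i\cosh1\,\sin k\sigma).
\]
Its modulus lies between $1$ and $\cosh1$. Its mean over a period has modulus
\[
\frac1{2\pi}\int_0^{2\pi}\sin(\beta\cos\theta)\cos\theta\dd\theta\ge\frac\beta\pi\ge\frac1\pi .
\]
Thus $A\ge\pi^{-1}\sinh\rho-2\rho-C$ and $\sinh\rho\le V\le\cosh1\sinh\rho+2\rho+2$. Since $\pi\cosh1<6$, this proves \eqref{AV}. We rotate the initial frame so that $\int v=-iA$.

\medskip\noindent\textbf{Step 2.} \emph{An arc that follows $z$ at no cost.} Put $\eps=A/(2V^2)$, so that $\eps\le1/(2V)$ and $1/72\le A\eps\le1/2$. Picard iteration gives a solution on $[0,1]\times[0,\eps]$ of the sine-Gordon problem
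\[
\vartheta_{st}=-\operatorname{Im}\big(e^{-i\vartheta}v(s)\big),\qquad \vartheta(0,t)=\vartheta(s,0)=0 .
\]
Let $\gamma(s,\cdot)$ be the unit speed arc that starts at $z(s)$ and has developed SRV function $e^{i\vartheta(s,\cdot)}$. Then $W=v(s)$ and $\Omega=-i\vartheta_s$ solve \eqref{system}, with $Q=0$. In other words, $\gamma$ is a Chebyshev net.

The arc $\gamma(0,\cdot)$ is a geodesic. On the other hand $|\vartheta|\le tV$, so $|\vartheta_t(1,t)-A|\le tV^2\le A/2$, that is
\begin{equation}\label{turn}
A/2\le\vartheta_t(1,t)\le3A/2,\qquad 0\le t\le\eps .
\end{equation}

Choose an integer $N$ with $\ell:=2N\eps\in[V,2V]$. Let $\Gamma(s,\cdot)$ run $N$ times back and forth along $\gamma(s,\cdot)$, at constant speed. This path of curves of length $\ell$ still has $Q=0$. For $j=0,1$, let $c_j$ stay at $o$ on $[0,\frac12]$ and then run through $\Gamma(j,\cdot)$ at constant speed on $[\frac12,1]$.

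\medskip\noindent\textbf{Step 3.} \emph{Upper bound for the discrete distances.} Let $n$ be even and large. Lemma \ref{lem:approx}, applied to $\Gamma$, gives paths of polygons with $n/2$ edges and origin $z(s)$ along which $\int\sum_k|\nabla_sp_k|^2\dd s\to0$. In front of these polygons, place the two edges of Step 1 and $n/2-2$ edges of length zero. We obtain paths from $S_nc_0$ to $S_nc_1$ whose energies $E^n$ tend to $(3\sqrt\rho+2)^2$. By Theorem \ref{thm:global}(ii),
\[
d_\infty\le3\sqrt\rho+2 .
\]

\medskip\noindent\textbf{Step 4.} \emph{Lower bound for the continuous distance.} Let $(u,q)$ be any path from $c_0$ to $c_1$ in $M$, of constant speed $\Lambda$. We show that $\Lambda\ge\lambda_0\sqrt\ell$ for a constant $\lambda_0>0$. We may assume $\Lambda\le\sqrt\ell$. Then $\|q(s)\|\le2\sqrt\ell$, and with $|\cR|\le\kappa$ the system \eqref{system} gives
\[
|W|\le5\Lambda\sqrt\ell,\qquad \int_0^1|\partial_t\Omega|\dd t\le20\kappa\Lambda\ell^{3/2}.
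\]
Define orthogonal matrices $O(s,t)$ by $\dot O=-\Omega O$ and $O(0,t)=\mathrm{Id}$, and put $P(t)=O(1,t)$. We have $|P(t)-P(t')|\le\int_0^1|\Omega(s,t)-\Omega(s,t')|\dd s$ and $\partial_s(O^{-1}q)=O^{-1}Q$. Therefore
\begin{equation}\label{TV}
\operatorname{Var}(P)\le20\kappa\Lambda\ell^{3/2},\qquad \|q(1)-Pq(0)\|\le\Lambda,
\end{equation}
where $\operatorname{Var}$ is the total variation in $t$.

Consider one of the $2N$ subintervals on which $c_0$ and $c_1$ traverse an arc once, and reparameterize it by arc length $t\in[0,\eps]$. There, $q(0)$ becomes a constant unit vector $e$. By \eqref{turn}, $q(1)$ becomes a unit vector $b(t)$ with $|b(t)-b(t')|\ge A|t-t'|/\pi$. For any constant vector $a$,
\[
\int_0^\eps|b-a|^2\dd t\ge\frac1{2\eps}\int_0^\eps\!\!\int_0^\eps|b(t)-b(t')|^2\dd t\dd t'\ge\frac{(A\eps)^2}{12\pi^2}\,\eps\ge4\eta^2\eps,
\]
where $\eta>0$ is an absolute constant. If the variation of $P$ on the subinterval is at most $\eta$, it follows that $\int_0^\eps|b-Pe|^2\ge\eta^2\eps$.

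If this happens on at least $N$ subintervals, then \eqref{TV} gives $\Lambda^2\ge N\eta^2\eps=\eta^2\ell/2$. Otherwise
\[
20\kappa\Lambda\ell^{3/2}\ge N\eta=\frac{\eta\ell}{2\eps}\ge\eta\ell V\ge\frac{\eta\ell^2}2 .
\]
In both cases $\Lambda\ge\lambda_0\sqrt\ell$. Hence $d\ge\lambda_0\sqrt{\sinh\rho}$.

Finally, smooth functions without zeros are dense in $L^2$. By Lemma \ref{lem:norms}, we can replace each $c_j$ by a smooth immersion with the same origin, arbitrarily close to it for $d$. Since $d_\infty$ is a distance bounded by $d$, both estimates change arbitrarily little.
\end{proof}

\begin{remark}
Steps 1 to 3 use only a totally geodesic plane of constant negative curvature, and Step 4 uses only a bound on $\cR$. With other constants, the theorem therefore holds in every symmetric space of noncompact type, and in the space of positive definite matrices of size at least two with its affine-invariant metric.
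\end{remark}

\section{Proofs of Theorems \ref{thm:energy}, \ref{thm:global} and \ref{thm:local}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Fix $s$ and a cell $I_k$. Put $h=1/n$ and let $t_*$ be the midpoint of the cell. The functions $a=U^{-1}c_t$ and $b=U^{-1}\nabla_tc_s=\partial_tW$ are Lipschitz in $t$, uniformly in $s$. We have $|Q|^2=f(a,b)$, where
\[
f(a,b)=\frac{|b^N|^2+\frac14|b^T|^2}{|a|}
\]
is smooth for $a\ne0$, the components of $b$ being taken relative to $a$. Let $\bar a,\bar b$ be the means over the cell. The linear terms in Taylor's formula at $(\bar a,\bar b)$ have mean zero, so
\[
\int_{I_k}f(a,b)\dd t=hf(\bar a,\bar b)+O(h^3).
\]

We read vectors along the $k$-th edge of $\alpha$ in the parallel frame that agrees with $U$ at $x_k$. The field $J=\alpha_s$ is a Jacobi field, equal to $c_s$ at both ends of the edge. By Lemma \ref{lem:sample}, the edge has velocity $\bar a+O(h^2)$, and $\nabla_tJ$ has mean $\bar b+O(h^2)$. The Jacobi equation then shows that $\nabla_tJ$ is bounded, and that
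\[
\nabla_tJ(t)=\bar b-(t-t_*)Z+O(h^2),\qquad Z=U^{-1}\cR(c_s,c_t)c_t\big|_{t=k/n}.
\]
The edge contributes $\int_{I_k}f(\alpha_t,\nabla_tJ)\dd t=hf(\bar a,\bar b)+O(h^3)$ to $G$. Its contribution to $G^n$ is $h$ times the value of the same integrand at $t=k/n$. Since $Z$ is orthogonal to $a(k/n)$, this equals
\[
hf\big(\bar a,\bar b+\tfrac h2Z\big)+O(h^3)=hf(\bar a,\bar b)+h\int_{I_k}\frac{\langle\cR(c_s,c_t)c_t,\nabla_tc_s\rangle}{|c_t|}\dd t+O(h^3).
\]
Summing over $k$ and integrating in $s$ gives both expansions.

If $M$ is not flat, there are a short geodesic $c_0$ and a parallel field $Y$ along it such that $\langle\cR(Y,c_0')c_0',Y\rangle$ does not vanish. For the tangent vector $tY$ at $c_0$, the inner integral in $\cK$ is
\begin{equation}\label{nonzero}
\int_0^1t\,\frac{\langle\cR(Y,c_0')c_0',Y\rangle}{|c_0'|}\dd t\ne0 .
\end{equation}
A short path in this direction therefore has $\cK\ne0$.
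\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
\textbf{Step 1.} \emph{Proof of} (i). Lemma \ref{lem:approx} gives $\limsup\hat d_n\le d$ and $\limsup d_n\le d$. Conversely $\hat d_n\ge d(S_nc_0,S_nc_1)$, which tends to $d$ by Lemmas \ref{lem:norms} and \ref{lem:sample}.

\medskip\noindent\textbf{Step 2.} \emph{Proof of} (ii). Fix $\delta>0$, and let $\alpha$ be a minimizing geodesic for $d_n$. Put $\lambda_k=\int_0^1|\nabla_sp_k|\dd s$. Then $\sum\lambda_k^2\le d_n^2$ and
\[
\sum_k\max_s\ell_k(s)\le\sum_k\big(|p_k(0)|+\lambda_k\big)^2\le C.
\]
Call an edge \emph{long} if $\max_s\ell_k>\delta$. There are at most $C/\delta$ long edges.

For $N\ge n$, put $N_k=\lfloor(k+1)N/n\rfloor-\lfloor kN/n\rfloor$. If edge $k$ is not long, cut it into $N_k$ equal edges. If it is long, keep it and append $N_k-1$ edges of length zero. This defines a path $\beta$ in $\cM_N$ that traces the same polygons as $\alpha$. Only the subdivided edges change their contribution to the metric, and on each of them $\Omega$ varies by at most $C\ell_k\le C\delta$. Thus $\beta$ has $G^N$-length at most $d_n+C\delta$.

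For $j=0,1$ we compare the ends of $\beta$ with those of $\alpha$. On the cells of the edges that are not long, $q(\beta(j))\to q(S_nc_j)$ in $L^2$ as $N\to\infty$. The long edges have total length at most $(C/\delta)\max_k\ell_k(j)$ at $s=j$. Hence, by Lemma \ref{lem:sample},
\[
\limsup_{N\to\infty}\|q(\beta(j))-q(S_Nc_j)\|\le\|q(S_nc_j)-q(c_j)\|+2\Big(\frac C\delta\max_k\ell_k(j)\Big)^{1/2},
\]
and the right-hand side tends to $0$ as $n\to\infty$. Joining the ends by segments gives $\limsup_Nd_N\le\liminf_nd_n+C\delta$. Since $\delta$ is arbitrary, the limit exists.

Symmetry and the triangle inequality pass to the limit. The bound on $W$ in Lemma \ref{lem:norms} gives $\sup_t\operatorname{dist}(c_0(t),c_1(t))\le Cd_\infty$, so $d_\infty$ is a distance.

\medskip\noindent\textbf{Step 3.} \emph{Spreading out a nearly optimal path.} For (iii), put $\eps=n^{-1/2}$. Take a path $(u,q)$ from $c_0$ to $c_1$ of constant speed $\Lambda\le d+1/n$. By Lemma \ref{lem:norms}, $W$, $\Omega$ and $\|\dot q\|$ are bounded. Let $g(t)$ be the $H^1$-norm of $s\mapsto q(s,t)$, so that $\int g^2\le C$. The end values $\bar q_j=q(j,\cdot)$ are Lipschitz functions. Define
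\[
\mu=1-\eps+\eps\,\frac{g^2}{\int g^2},\qquad \psi(t)=\int_0^t\mu,\qquad \tilde q(s,\psi(t))=\frac{q(s,t)}{\sqrt{\mu(t)}} .
\]
This is a reparameterization in $t$, so $(u,\tilde q)$ also has speed $\Lambda$. Since $\int(1-\sqrt\mu)^2\le\int|1-\mu|\le2\eps$ and $|\psi(t)-t|\le2\eps$,
\[
\|\tilde q(j)-\bar q_j\|^2=\int_0^1\big|\bar q_j-\sqrt\mu\;\bar q_j\circ\psi\big|^2\dd t\le C\eps .
\]
From now on $q,Q,\Omega,g$ refer to the reparameterized path. For it, $\int g^2\le C$ and $g^2\le C/\eps$.

\medskip\noindent\textbf{Step 4.} \emph{Random sampling.} Choose independent uniform points $t_k\in I_k$. For a function $F(s,t)$, let $F^\sharp(s,t)=F(s,t_k)$ on $I_k$. Then $(u,q^\sharp)$ is a path of polygons. In the notation of Lemma \ref{lem:stab}, it has $\xi^*=\xi^\sharp$.

For fixed $s$, the sequence $\Delta(s,k/n)$ is a martingale, whose $k$-th increment has variance at most $\frac1n\int_{I_k}|\xi|^2$. The variation of $\Delta$ inside $I_k$ is at most $\frac1n|\xi(t_k)|+\int_{I_k}|\xi|$, whose square has expectation at most $\frac4n\int_{I_k}|\xi|^2$. Since $\int|\xi|^2\dd s\le Cg^4$ and $1/(n\eps)=\eps$, Doob's inequality gives
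\[
\mathbb E\int_0^1\sup_t|\Delta|^2\dd s\le\frac Cn\int_0^1g^4\dd t\le C\eps .
\]
We also have
\[
\mathbb E\int_0^1(g^\sharp)^2\dd t\le C,\qquad \mathbb E\|q^\sharp(j)-\bar q_j\|^2\le2\|q(j)-\bar q_j\|^2+Cn^{-2}\le C\eps .
\]
Finally, let $T=\iint|Q|^2$. Since $\int|Q|^2\dd s\le Cg^2\le C/\eps$, the variable $\iint|Q^\sharp|^2$ has mean $T$ and variance at most $C\eps T$.

By the inequalities of Markov and Chebyshev, we can choose the $t_k$ so that the four bounds on expectations hold for that choice, with a larger $C$, and so that $\iint|Q^\sharp|^2\le(\sqrt T+C\sqrt\eps)^2$. In particular the polygons $(u,q^\sharp)$ lie in a bounded family. Their fields $\Omega^*$ and $Q^*$ satisfy
\[
Q^*=Q^\sharp+(\Omega^*-\Omega^\sharp)q^\sharp,\qquad |\Omega^*-\Omega^\sharp|\le C\sup_t|\Delta|+C\eps .
\]
Here we used Lemma \ref{lem:stab}, and the fact that $\Omega$ varies by at most $C\int_{I_k}g^2\le C\eps$ on a cell. The path $(u,q^\sharp)$ therefore has $G$-length at most $\Lambda+C\sqrt\eps$.

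We join its ends to $S_nc_0$ and $S_nc_1$ by segments, which have length at most $C\sqrt\eps$ by Lemma \ref{lem:sample}. All the polygons used have edges of length at most $C/(n\eps)=Cn^{-1/2}$. With \eqref{compare}, we obtain $\hat d_n,\ d_n^\circ\le d+Cn^{-1/4}$ for $n$ large.

Conversely, $\hat d_n\ge d(S_nc_0,S_nc_1)\ge d-C/n$ by Lemma \ref{lem:sample}, and $\hat d_n\le(1+Cn^{-1/4})d_n^\circ$ by \eqref{compare}. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\alpha^n$ be a minimizing geodesic for $G^n$. Its speed is $\Lambda=d_n\le d+o(1)$. We will use the elementary inequality $\sup|z|\le\max(|z(0)|,|z(1)|)+\frac18\sup|\ddot z|$ for vector functions on $[0,1]$, in the form
\begin{equation}\label{green}
|\ddot z|\le6|z|+\eta\quad\Longrightarrow\quad\sup|z|\le4\max(|z(0)|,|z(1)|)+\eta/2 .
\end{equation}

\medskip\noindent\textbf{Step 1.} \emph{The edges stay short.} With $\lambda_k=\int|\nabla_sp_k|\dd s$, we have $\sum\lambda_k^2\le\Lambda^2$ and
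\[
|p_k(s)|\le\tfrac12\big(|p_k(0)|+|p_k(1)|+\lambda_k\big).
\]
The end polygons have length at most $L$, and their longest edge tends to zero. Taking $\ell^2$- and $\ell^4$-norms in $k$ gives, uniformly in $s$,
\[
\Big(\sum_k\ell_k\Big)^{1/2}\le\frac B2+o(1),\qquad \sum_k\ell_k^2\le\frac{d^4}{16}+o(1).
\]
For $n$ large, the polygons thus stay in the ball where $|\cR|\le\kappa$. Condition \eqref{close} implies $\kappa d^4\le4$. By \eqref{FH}, any product of maps $F_k,H_k$ with distinct indices has norm at most $\Theta=e^{1/8}+o(1)$. Iterating \eqref{rec} gives
\[
|\dot x_k|\le\Theta\Big(|\dot x_0|+2\sum_j|p_j||\nabla_sp_j|\Big)\le\Theta\,d\sqrt{1+B^2}+o(1).
\]
Iterating the definition of $r_k$ then gives
\[
|H_k^*r_{k+1}|\le\Theta\kappa\max_j|\dot x_j|\sum_j|p_j||\nabla_sp_j|\le\tfrac12\Theta^2\kappa d^2B\sqrt{1+B^2}+o(1)\le2e^{1/4}+o(1).
\]
For $n$ large this is at most $3$, and the $r_k$ obey the same bound. By \eqref{phi} and \eqref{geod}, $|\nabla_s^2p_k|\le6|p_k|$. Applying \eqref{green} in a parallel frame along $x_k$, we get
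\begin{equation}\label{harnack}
\sup_s|p_k(s)|\le4\max\big(|p_k(0)|,|p_k(1)|\big).
\end{equation}
So the longest edge of $\alpha^n$ tends to zero. By \eqref{compare}, $d(S_nc_0,S_nc_1)\le d_n+o(1)$, and therefore $d_n\to d$.

\medskip\noindent\textbf{Step 2.} \emph{Compactness.} Assume now that $c_0,c_1$ are $C^2$ immersions. By Lemma \ref{lem:sample}, at $s=0$ and $s=1$ the $q_k$ are bounded and $q_{k+1}-q_k=O(1/n)$. Define orthogonal matrices by $\dot O_k=-\Omega(\frac kn)O_k$ and $O_k(0)=\mathrm{Id}$. Put
\[
z_k=O_k^{-1}q_k,\qquad b_k=O_k^{-1}U(\tfrac kn)^{-1}H_k^*r_{k+1}.
\]
Then $Q^n=O_k\dot z_k$ on $I_k$, and \eqref{geod} becomes
\[
\ddot z_k=-D\phi(z_k)b_k,\qquad |b_k|\le3 .
\]
By \eqref{harnack}, $z_k$ is bounded, and hence so are $\ddot z_k$ and $\dot z_k$. It follows that $\ell_k$ and $R_k$ are $O(1/n)$, and that $F_k,H_k$ differ from parallel transport by $O(n^{-2})$. Also, $\Omega$ varies by $O(1/n)$ on each cell. Consequently $O_{k+1}-O_k$ and $b_{k+1}-b_k$ are $O(1/n)$. By \eqref{phi},
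\[
|\ddot z_{k+1}-\ddot z_k|\le6|z_{k+1}-z_k|+C/n .
\]
Now \eqref{green} shows that $z_{k+1}-z_k=O(1/n)$, and the same bound follows for its first two derivatives.

Both $q$ and $Q^n$ therefore vary by at most $C(|s-s'|+|t-t'|+1/n)$ between $(s,t)$ and $(s',t')$. The function $w$ is uniformly Lipschitz by \eqref{geod}. By the Arzel\`a--Ascoli argument, $(u,w,q,Q^n)$ converges uniformly along a subsequence, to a Lipschitz limit. Then $U$ converges uniformly, and so does $Q=Q^n+O(1/n)$. By \eqref{system}, the same holds for $W$, $\Omega$ and $\dot q=Q-\Omega q$.

The limit is a path $c$ from $c_0$ to $c_1$ with $E(c)=\lim d_n^2=d^2$. This proves (i). Moreover, $q$ and $\dot q$ are Lipschitz in $t$ for this path, uniformly in $s$.

\medskip\noindent\textbf{Step 3.} \emph{Two expansions.} Let $(u_n,q_n)$ be any paths of polygons such that $(u_n,w_n,q_n,\dot q_n)$ converges uniformly to the data $(u,w,q,\dot q)$ of such a limit $c$. In this step $q_n$ denotes the whole step function. The fields $U,W,\Omega,Q$ of these paths vary by $O(1/n)$ on each cell, and on $I_k$,
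\[
Q^n=Q+(t-\tfrac kn)\,\cR_U(W,\phi(q_n))q_n+O(n^{-2}).
\]
Squaring and integrating gives
\begin{equation}\label{exp1}
E^n(u_n,q_n)=E(u_n,q_n)+\cK(c)/n+o(1/n).
\end{equation}
Next, let $e_n$ be perturbations with $|e_n|+|\dot e_n|=O(1/n)$ and $|\Pi_ne_n|+|\Pi_n\dot e_n|=O(n^{-2})$. We claim that
\begin{equation}\label{exp2}
E(u_n,q_n+e_n)=E(u_n,q_n)+o(1/n).
\end{equation}
We apply Lemma \ref{lem:stab} with $q^*=q_n+e_n$. By \eqref{phi} and the homogeneity of $\phi$,
\[
\xi^*-\xi=\big(D\phi(q_n)e_n,\ D\phi(q_n)\dot e_n+D^2\phi(q_n)(e_n,\dot q_n)\big)+O(\omega_n/n),
\]
where $D^2\phi(0)$ is read as $0$ and
\[
\omega_n=\frac1n+|\dot q_n|\min\Big(1,\frac1{n|q_n|}\Big).
\]
The linear terms have constant coefficients on each cell, so their primitives are $O(n^{-2})$. Hence $\sup_t|\Omega^*-\Omega|\le\frac Cn\int\omega_n\dd t$.

The functions $\omega_n$ are bounded. They tend to $0$ at every point where $q\ne0$ or $\dot q=0$, and this is almost every point. So $\iint\omega_n\to0$. Finally,
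\[
Q^*-Q=\dot e_n+\Omega e_n+(\Omega^*-\Omega)q^*.
\]
Since $Q$ and $\Omega$ vary by $O(1/n)$ on each cell, $\int\langle Q,\dot e_n+\Omega e_n\rangle\dd t=O(n^{-2})$. This proves \eqref{exp2}.

\medskip\noindent\textbf{Step 4.} \emph{Proof of} (ii). Let $c=(u,q)$ be any limit from Step 2. Add to $\Pi_nq$ a correction, affine in $s$, so that the resulting path $(u,q_n)$ joins $S_nc_0$ to $S_nc_1$. By Lemma \ref{lem:sample} the correction is $O(n^{-2})$. We can thus apply \eqref{exp1} and \eqref{exp2} with $e_n=q-q_n$, and obtain, along the full sequence,
\[
d_n^2\le E^n(u,q_n)=d^2+\cK(c)/n+o(1/n).
\]
Conversely, take a subsequence along which $\alpha^n=(u_n,q_n)$ converges to a limit $\tilde c$. Let $e_n$ be affine in $s$ and such that $(u_n,q_n+e_n)$ joins $c_0$ to $c_1$. Lemma \ref{lem:sample} shows that $e_n$ satisfies the conditions of Step 3. So, along this subsequence,
\[
d^2\le E(u_n,q_n+e_n)=d_n^2-\cK(\tilde c)/n+o(1/n).
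\]
The two inequalities give $\cK(\tilde c)\le\cK(c)$ for any two limits, so $\cK$ takes the same value on all of them. Since every subsequence has a convergent subsequence, $n(d_n^2-d^2)$ tends to this value.

\medskip\noindent\textbf{Step 5.} \emph{Optimality.} Let $M$ be non-flat. Take $c_0=(u_0,q_0)$ and $Y$ as in \eqref{nonzero}, and let $(w,\dot q)=(0,\nu)$ represent the tangent vector $tY$. For small $\eps$, the curve $c_1=(u_0,q_0+\eps\nu)$ is a smooth immersion and \eqref{close} holds. Denoting by $G_0$ the metric at $c_0$, we have $d^2\le\eps^2G_0(0,\nu)+o(\eps^2)$.

Let $c$ be a limit as in (i), with initial frame $u_0$. Its origin describes a loop of length $O(\eps)$, whose holonomy is $\mathrm{Id}+O(\eps^2)$. Therefore $\int(w,\dot q)\dd s=\eps(0,\nu)+O(\eps^2)$. By the continuity of $G$,
\[
\int_0^1G_0\big((w,\dot q)-\eps(0,\nu)\big)\dd s=\int_0^1G_0(w,\dot q)\dd s-\eps^2G_0(0,\nu)+O(\eps^3)=o(\eps^2).
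\]
Moreover, $q$ is bounded independently of $\eps$ by \eqref{harnack}, and $q(s)\to q_0$ in $L^2$ uniformly in $s$. Thus $\cK(c)/\eps^2$ tends to the nonzero number \eqref{nonzero}.
\end{proof}

\section*{Appendix A}

\begin{proof}[Proof of Lemma \ref{lem:norms}]
Since $\Omega$ is skew-symmetric, $|\partial_s\|q\||$ is at most $\|Q\|$, and at most $\|Q^n\|$ for polygons. Also $|\dot x|=|w|$. This proves the first assertion.

The curves of a bounded family lie in a compact set, on which $|\cR|\le\kappa$. By \eqref{system}, $|\Omega(t)|\le\kappa\int_0^t|q|^2|W|$. Let $Z$ be any of $Q$, $Q^n$, $\dot q$. Then $|Q-Z|\le2|q|\sup_{[0,t]}|\Omega|$ at the point $t$, so
\[
|W(t)|\le|w|+2\|q\|\,\|Z\|+4\kappa\|q\|^2\int_0^t|q|^2|W| .
\]
Gronwall's lemma bounds $W$, and then $\Omega$, by $C(|w|+\|Z\|)$. The equivalence of the norms follows. On $I_k$ we have $|Q-Q^n|\le\kappa\ell_k|q|\sup|W|$, which gives \eqref{compare}.
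\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Write $\xi=(\xi_1,\xi_2)$. The equation of parallel transport and \eqref{system} read
\[
\partial_tU=\operatorname{hor}_U(\xi_1),\qquad \partial_tW=\xi_2+\Omega\xi_1,\qquad \partial_t\Omega=\cR_U(\xi_1,W),
\]
where $\operatorname{hor}_U(\xi_1)$ is the horizontal lift of $U\xi_1$. This system has the form $\partial_tX=f(X)\xi$ with $f$ smooth. Hence
\[
(X^*-X)(t)=(X^*-X)(0)+\int_0^tf(X)\,\partial_t\Delta+\int_0^t\big(f(X^*)-f(X)\big)\xi^* .
\]
The function $f(X)$ is bounded and has bounded variation. After an integration by parts, the first integral is at most $C\sup|\Delta|$. The system is affine in $(W,\Omega)$, the frames stay in a compact set, and $\xi_2$ has a constant coefficient. So the last integrand is at most $C|\xi_1^*||X^*-X|$. Gronwall's lemma gives the estimate.

If $(w^*,\dot q^*)=(w,\dot q)$, then $\sup|\Delta|\le C\|q^*-q\|$ by \eqref{phi}. This gives the continuity of $G$.
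\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sample}]
Let $l_k$ be the length of $c|_{I_k}$, so that $\max l_k\to0$. In normal coordinates at $x_k$, the Christoffel symbols are $O(l_k)$ along this arc and along its chord. Both parallel transports are therefore the identity up to $O(l_k^2)$, and
\[
\log_{x_k}x_{k+1}=U(\tfrac kn)\int_{I_k}\phi(q)+O(l_k^3).
\]
The frames of $c$ and $S_nc$ at the vertices differ by $O(\sum l_k^2)=o(1)$. Thus $\phi(q(S_nc))-\Pi_n\phi(q)\to0$ in $L^1$. Since $\Pi_n\phi(q)\to\phi(q)$ in $L^1$, the last inequality of \eqref{phi} gives $q(S_nc)\to q$ in $L^2$.

If $c$ is a $C^2$ immersion, each arc stays within $O(n^{-2})$ of its chord. The two bound a surface of area $O(n^{-3})$, so the two transports differ by $O(n^{-3})$, and the frames by $O(n^{-2})$. As $q$ is Lipschitz,
\[
\phi(q(S_nc))=\Pi_n\phi(q)+O(n^{-2})=\phi(\Pi_nq)+O(n^{-2}).
\]
We conclude using that $\phi^{-1}$ is Lipschitz away from $0$.
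\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
Let $c=(u,q)$. For $j=0,1$, put $e_j=q(S_nc_j)-\Pi_nq(j)$, developing from the frame $u(j)$. Define
\[
\alpha^n=\big(u,\ \Pi_nq+(1-s)e_0+se_1\big).
\]
By Lemma \ref{lem:sample}, the second component tends to $q$ in $H^1([0,1],L^2)$. The continuity of $G$ gives $E(\alpha^n)\to E(c)$. The functions $q(\alpha^n(s))$ form a relatively compact subset of $L^2$, so their squares are uniformly integrable, and the longest edge tends to zero uniformly in $s$. By \eqref{compare}, $E^n(\alpha^n)\to E(c)$.
\end{proof}

\section*{Appendix B}

\begin{proof}[Proof of Proposition \ref{prop:geod}]
A minimizer has constant speed, so it is Lipschitz in $s$. Choose Lipschitz vector fields $\zeta_0$ along $x_0$ and $\eta_k$ along $x_k$ that vanish at $s=0,1$. We build a variation with parameter $a$ by induction on $k$. Put $x_0^a=\exp_{x_0}(a\zeta_0)$. Let $p_k^a$ be the parallel transport of $p_k+a\eta_k$ along $a\mapsto x_k^a$, and put $x_{k+1}^a=\exp_{x_k^a}\phi(p_k^a)$.

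Since $D\phi$ is Lipschitz, $x_k^a$, $p_k^a$ and their $a$-derivatives are Lipschitz in $(a,s)$, even where an edge vanishes. Almost everywhere,
\[
\nabla_a\nabla_sp_k^a=\nabla_s\nabla_ap_k^a+\cR(\partial_ax_k^a,\dot x_k^a)p_k^a .
\]
The right-hand side is Lipschitz in $a$, because $\nabla_ap_k^a$ is the parallel transport of $\eta_k$ and $\dot x_k^a$ is Lipschitz in $a$. So the energy is $C^1$ in $a$. With $\zeta_k=\partial_ax_k^a|_{a=0}$, the symmetries of $\cR$ give
\[
0=\frac12\frac{\mathrm dE^n}{\mathrm da}\Big|_{a=0}=\int_0^1\Big(\langle\nabla_s\zeta_0,\dot x_0\rangle+\sum_k\langle\nabla_s\eta_k,\nabla_sp_k\rangle-\sum_k\langle R_k,\zeta_k\rangle\Big)\dd s .
\]
As in \eqref{rec}, $\zeta_{k+1}=F_k\zeta_k+H_kD\phi(p_k)\eta_k$. Substituting $R_k=r_k-F_k^*r_{k+1}$, the last sum telescopes:
\[
\sum_k\langle R_k,\zeta_k\rangle=\langle r_0,\zeta_0\rangle+\sum_k\langle D\phi(p_k)H_k^*r_{k+1},\eta_k\rangle .
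\]
Since $\zeta_0$ and the $\eta_k$ are arbitrary, \eqref{geod} holds weakly. Its zeroth-order terms are bounded, so $\dot x_0$ and $\nabla_sp_k$ are Lipschitz and \eqref{geod} holds almost everywhere.
\end{proof}

\end{document}
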